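\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\bf R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}
\title[Dispersion vs. positivity]{Dispersion vs. positivity: touchdown and blow-up in finite time for the Rosenau--Hyman equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that smooth, strictly positive, periodic solutions of the Rosenau--Hyman $K(2,2)$ equation can become singular in finite time. First, for every period we construct $C^\infty$ solutions which touch down. Their minimum vanishes like $(T-t)^4$, they stay bounded in $C^2$, and at time $T$ they have formed the edge of a compacton. Such solutions can start arbitrarily close to a compacton in $C^1$. Second, we give an explicit criterion which guarantees blow-up for an open set of positive data, and we extend it to the $K(m,n)$ equations with $n>1$ and $1\le m<n+2$. Third, we show that passing to weak solutions does not restore global existence. For short periods there are smooth positive data with no global weak solution, of any sign, in a class of Onsager type. For all periods the same is true of nonnegative solutions in this class.
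\end{abstract}

\maketitle

\section{Introduction}

We consider the equations
\begin{equation}\label{Kmn}
u_t+(u^m)_x+(u^n)_{xxx}=0
\end{equation}
of Rosenau and Hyman \cite{RH}, where $x$ lies in a periodic interval $X$ of length $M$. Our main concern is the $K(2,2)$ equation,
\begin{equation}\label{K22}
N[u]:=u_t+(u^2)_x+(u^2)_{xxx}=0 .
\end{equation}
Its dispersion degenerates where $u=0$. As a result it has compactly supported traveling waves, the compactons, which equal $\frac{4c}{3}\cos^2((x-ct)/4)$ for $|x-ct|\le2\pi$ and vanish elsewhere. See \cite{Hy,RZ} for surveys.

Ambrose and Wright \cite{AW} proved that \eqref{K22} is locally well-posed away from the degeneracy (their form of the equation differs from ours by $x\to-x$). Precisely, if $k\ge4$ and $u_0\in H^k(X)$ is positive, there is a unique positive solution in $C([0,T];H^k)$, and their proof gives a $T$ depending only on $k$, $M$, $\|u_0\|_{H^k}$ and $\min u_0$. They close with a conditional statement, based on \cite{AW10}: a positive solution which reaches zero must blow up in $H^4$. This leaves two questions. Can a positive solution reach zero? Can it become singular at all? We show that the answer to both is yes.

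Earlier results on the breakdown of \eqref{K22} concern data which already vanish somewhere. Evidence for ill-posedness near such data was given in \cite{ASWY}, and Jeong and Oh \cite{JO} proved ill-posedness in spaces of high regularity. Zilburg and Rosenau \cite{ZR} proved that nonnegative, compactly supported strong solutions have a finite lifespan, because the support is frozen while the center of mass moves. A version of that argument for a related equation appears with the existence theory of \cite{GHM}. The argument needs an interval on which $u$ vanishes, and it does not identify the singularity, although the simulations in \cite{ZR} show a compacton edge emerging. Self-similar shocks and gradient blow-up for $u_t=(uu_x)_{xx}$ on the line were studied in \cite{G,GP}. We know of no earlier proof of singularity formation for \eqref{K22} from smooth, positive, periodic data.

The paper is arranged as follows. In Section 2 we construct solutions which touch down and describe their singularity; see Theorem \ref{touch}. In Section 3 we prove blow-up for an explicit open set of data, by an independent argument; see Theorems \ref{blow} and \ref{blowmn}. In Section 4 we show that this second argument also rules out global weak solutions; see Theorem \ref{weak}. Section 5 lists what we have not proved.

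The methods have several sources. The weights in our energy estimates are those of \cite{AW}, and we add a lower-order correction in the spirit of \cite{Kw}. The use of matched expansions with logarithms to build a singular solution follows \cite{KST,Pe}. Solving away from the singular time with an energy--momentum functional follows \cite{Ma,Me}. The argument of Section 3 is of virial type \cite{Gl}. Its functional is related to the Lyapunov functional $\int e^{\alpha h}$ of the surface growth model \cite{BR,SW}.

\section{Touchdown for the $K(2,2)$ equation}

\subsection{Main ideas and an instructive example}
Near its trailing edge, a compacton of unit speed looks like $(x-t)^2/12$. There is a positive traveling wave which resembles this edge but leaves a layer behind it. Define $Q(\eta)$, for $\eta\in\R$, by
\begin{equation}\label{Qdef}
Q=\frac{s^2-1}{2},\qquad \eta=\sqrt6\,s+\sqrt2\,\log\frac{s-\sqrt3}{s+\sqrt3},\qquad s>\sqrt3 .
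\end{equation}
Since $d\eta/ds=\sqrt6\,(s^2-1)/(s^2-3)$, we find $(Q^2)'=s(s^2-3)/\sqrt6$ and $(Q^2)''=Q-1$. Thus
\begin{equation}\label{Qode}
Q'=(Q^2)''',\qquad Q'>0,\qquad Q>1 .
\end{equation}
Near $\eta=-\infty$, the function $Q-1$ is analytic in $e^{\eta/\sqrt2}$, with a simple zero. Near $\eta=+\infty$, $Q$ is a Laurent series in $\eta^{-2}$:
\begin{equation}\label{Qinf}
Q=\frac{\eta^2}{12}+\frac32+O(\eta^{-2}).
\end{equation}

For each $\varepsilon>0$, the function $\varepsilon Q((x-t)/\sqrt\varepsilon)$ solves $u_t+(u^2)_{xxx}=0$. It is an edge of width $\sqrt\varepsilon$ which deposits a layer of height $\varepsilon$. Now suppose that $\varepsilon$ decreases like $(T-t)^4$. The edge would adjust on the time scale $\sqrt\varepsilon=(T-t)^2$, which is much shorter than the time remaining. So it should keep its shape until the layer runs out at time $T$. Our first main result says that this happens.

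\begin{theorem}\label{touch}
There is a function $\varphi$ defined near $x=0$, smooth for $x\ne0$, with
$$\varphi(x)=\frac{x^2}{12}(1+o(1))\ \text{ as }x\to0^+,\qquad \varphi(x)=x^4(1+o(1))\ \text{ as }x\to0^-,$$
which has the following property. Let $M>0$, and let $u_*$ be any function on $X$ which is smooth and positive on $X\setminus\{0\}$ and equals $\varphi$ near $0$. Then there exist $T>0$ and a positive solution $u\in C^\infty(X\times[0,T))$ of \eqref{K22} such that, as $\tau=T-t\to0^+$:
\begin{enumerate}
\item $\min_X u(\cdot,t)=\tau^4(1+o(1))$;
\item $u(\cdot,t)$ is bounded in $C^2(X)$ and converges to $u_*$ in $C^1(X)$;
\item $\tau^{-4}u(-\tau+\tau^2\eta,t)\to Q(\eta)$ in $C^\infty_{loc}(\R)$.
\end{enumerate}
In particular $\|u_{xxx}(\cdot,t)\|_{L^\infty}\ge c\tau^{-2}$ for some $c>0$ and all small $\tau$.
\end{theorem}

\begin{cor}\label{near}
Let $f\in C^1(X)$ be nonnegative and have a zero, and let $\varepsilon>0$. There is a smooth positive $u_0$ with $\|u_0-f\|_{C^1}<\varepsilon$ whose solution touches down at a time $T<\varepsilon$. In particular, if $M\ge4\pi$, then $f$ may be any compacton with $c>0$.
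\end{cor}

\begin{remark}
At time $T$ the second derivative jumps from $0$ to $1/6$ at $x=0$. This is the singularity at the edge of a compacton of unit speed. The symmetry $u\to c\,u(x,ct)$ gives all other positive speeds.
\end{remark}

The proof has two parts. We first construct an approximate solution whose error vanishes to infinite order at the singular time. We then correct it. The correction is possible because, for a front moving to the right, the sum of the energy and the momentum is coercive.

\subsection{The weighted energy identity}
Set $\sigma_k=1+2k/3$. In this section $\|\cdot\|_k$ is the $H^k(X)$ norm, and integrals without limits are over $X$.

\begin{lemma}\label{ident}
Let $k\ge4$. Let $u$, $U$, $B$ be smooth and periodic, with $u>0$ and $N[u]=0$. Put $v=u-U$, $R=N[U]$ and $\psi=\partial_x^kv$. Then
\begin{multline}\label{id}
\frac d{dt}\int Bu^{\sigma_k}\psi^2=-6\int B_xu^{\sigma_k+1}\psi_x^2\\
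+\int\big(Bf_k[u]+\rho_k\big)u^{\sigma_k}\psi^2+2\int Bu^{\sigma_k}G_k\psi .
\end{multline}
Here $\rho_k$ is a linear combination of $B_t,B_x,B_{xx},B_{xxx}$ whose coefficients are polynomials in $u^{\pm1},u_x,u_{xx}$. For constants $\alpha_i$ depending only on $k$,
\begin{gather}
f_k[u]=\alpha_1u_{xxx}+\alpha_2\frac{u_xu_{xx}}u+\alpha_3\frac{u_x^3}{u^2}+\alpha_4u_x,\label{fk}\\
\|G_k\|_0\le C_k\big(\|U\|_{C^{k+3}}+\|v\|_{C^4}\big)\|v\|_{k-1}+\|R\|_k.\label{Gk}
\end{gather}
\end{lemma}

\pf We have
\begin{equation}\label{veq}
v_t+(\partial_x+\partial_x^3)(2Uv+v^2)=-R .
\end{equation}
Applying $\partial_x^k$ gives $\psi_t+a_3\psi_{xxx}+a_2\psi_{xx}+a_1\psi_x+a_0\psi=G_k$, with
\begin{gather*}
a_3=2u,\qquad a_2=2(k+3)u_x,\qquad a_1=(k+3)(k+2)u_{xx}+2u,\\
a_0=2\tbinom{k+3}{3}u_{xxx}+2(k+1)u_x .
\end{gather*}
Apart from $-\partial_x^kR$, the terms in $G_k$ are multiples of $\partial_x^iU\,\partial_x^jv$ or $\partial_x^iv\,\partial_x^jv$. In these, $i+j\le k+3$ and at most $k-1$ derivatives fall on any factor $v$. The Gagliardo--Nirenberg inequalities give \eqref{Gk}. For any weight $\omega$, integration by parts gives
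\begin{multline*}
\frac d{dt}\int\omega\psi^2=\int\big[2a_2\omega-3(a_3\omega)_x\big]\psi_x^2+2\int\omega G_k\psi\\
+\int\big[\omega_t+(a_3\omega)_{xxx}-(a_2\omega)_{xx}+(a_1\omega)_x-2a_0\omega\big]\psi^2 .
\end{multline*}
Take $\omega=Bu^{\sigma_k}$. Since $6(\sigma_k+1)=4(k+3)$, the first bracket equals $-6B_xu^{\sigma_k+1}$. In the last bracket, substitute $u_t/u=-2u_{xxx}-6u_xu_{xx}/u-2u_x$. The terms in which $B$ is not differentiated then give \eqref{fk}. \done

We also need to know that smoothness persists.

\begin{lemma}\label{local}
A smooth positive initial datum has a smooth positive solution of \eqref{K22}. It can be continued as long as $\|u\|_5$ and $\|1/u\|_{L^\infty}$ remain bounded.
\end{lemma}

\pf Add $-\nu u_{xxxx}$, with $0<\nu<1$, to the right side of \eqref{K22}. The new equation is semilinear parabolic, has smooth local solutions, and conserves $\int u$. Repeat the last calculation with $U=0$, $B=1$, $k\ge5$ and $\omega=u^{\sigma_k}$. The new terms are
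$$-2\nu\int\omega\psi_{xx}^2+4\nu\int\omega_{xx}\psi_x^2-\nu\int\Big(\omega_{xxxx}+\sigma_k\omega\frac{u_{xxxx}}u\Big)\psi^2 .$$
By interpolation they are at most $C\|\psi\|_0^2$. So $e_k=\int\omega\psi^2$ satisfies $e_k'\le C_k(1+e_k)$, and also $|u_t|\le C$. The constants depend only on $k$, $M$ and bounds for $\|u\|_5$ and $\|1/u\|_{L^\infty}$. The case $k=5$ gives an interval of existence, independent of $\nu$, which depends only on $\|u_0\|_5$ and $\min u_0$. All higher norms are bounded on that interval, and we let $\nu\to0$. Uniqueness is proved in \cite{AW}. \done

\subsection{Two linear problems}
Equation \eqref{K22} is invariant under $(x,t)\to(-x,T-t)$. For the rest of Section 2 we use this to put the singular time at $t=0$, and we work with small $t>0$. Set
$$z=t-x,\qquad \xi=z/t,\qquad \eta=z/t^2,\qquad \ell=\log t .$$
For $W(z,t)=u(t-z,t)$, the equation reads
\begin{equation}\label{Weq}
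W_t+W_z-(W^2)_z-(W^2)_{zzz}=0 .
\end{equation}

We say that $f(s)$ has an \emph{expansion} at $0^+$ if $f\sim\sum_{k\ge k_0}s^kp_k(\log s)$, with integers $k$ and polynomials $p_k$, and this relation may be differentiated any number of times. Expansions at $0^-$ and $+\infty$ are defined in the same way. We use a standard fact about a linear ODE with a regular singular point whose exponents are integers: if the right side has an expansion there, so does every solution.

The first linear problem comes from linearizing \eqref{Weq} about $z^2/12$ and dropping the convection. With $D=z\partial_z$, the operator is
$$\cL V:=V_t+V_z-\tfrac16(z^2V)_{zzz}=V_t-\frac{\Lambda(D)V}{6z},\qquad \Lambda(k)=k(k-1)(k+4).$$
For an integer $d$, let $\cH_d$ consist of the finite sums
\begin{equation}\label{Hd}
V(z,t)=z^d\sum_i(\log z)^if_i(t/z),\qquad z>0,\ t\ge0,
\end{equation}
where each $f_i\in C^\infty([0,\infty))$ has an expansion at $+\infty$. Then $\cH_d\cH_{d'}\subset\cH_{d+d'}$, and $\partial_z$ and $\partial_t$ map $\cH_d$ to $\cH_{d-1}$. As $z/t\to0$ we have
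$$V\sim\sum_kz^kt^{d-k}v_k(\log z,\log t)$$
with polynomials $v_k$. The \emph{free part} of such a coefficient is $v_k(0,\log t)$.

\begin{lemma}\label{outer}
Let $d\ge-5$ and $F\in\cH_{d-1}$. There is $V\in\cH_d$ with $\cL V=F$ such that the free part of $v_{-4}$ is any prescribed polynomial in $\log t$.
\end{lemma}

\pf We first find one solution. Let $r=t/z$ and $\vartheta=r\partial_r$. Working down from the highest power of $\log z$, we must solve equations
\begin{equation}\label{ode}
6f'-\Lambda(d-\vartheta)f=h,
\end{equation}
where $h\in C^\infty([0,\infty))$ has an expansion at $+\infty$. The point $r=\infty$ is regular singular, with exponents $d-1$, $d$, $d+4$. So every solution has an expansion there.

At $r=0$, \eqref{ode} can be solved by a formal power series. By Borel's lemma we may therefore assume that $h$ vanishes to infinite order at $0$. The equation has the form
$$\vartheta^3f+6r^{-1}\vartheta f+c_2\vartheta^2f+c_1\vartheta f+c_0f=h$$
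with constants $c_i$. For $E=r(\vartheta^2f)^2+6(\vartheta f)^2+f^2$, the terms $\pm12\,\vartheta f\,\vartheta^2f$ in $\vartheta E$ cancel, so $\vartheta E\le C(E+h^2)$ on $(0,1]$. The solution with zero Cauchy data at $r=\varepsilon$ thus has $E\le C_Ar^A$ on $[\varepsilon,1]$ for every $A$, uniformly in $\varepsilon$. Along a sequence $\varepsilon\to0$ we obtain a solution which vanishes to infinite order at $0$.

Next consider solutions of $\cL V=0$ of the form \eqref{Hd}, with $f_i\in C^\infty([0,\infty))$. By the above they lie in $\cH_d$. The lowest term in the expansion of such a $V$ is annihilated by $\Lambda(D)$. Hence $z^4V\to\beta(t)$ as $z\to0$, with $\beta\in t^{d+4}\R[\log t]$. It remains to show that every such $\beta$ occurs.

For $d=-5$ and $\beta\in t^{-1}\R[\log t]$, set
$$V=z^{-4}f,\qquad f=\frac1{144}\int_0^\infty\!\!\int_0^\infty\beta\Big(t+\frac{6z}{ab}\Big)a^3b^4e^{-a-b}\,da\,db .$$
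This has the form \eqref{Hd}, it is smooth up to $t=0$, and $f\to\beta(t)$ as $z\to0$. Moreover
$$z^4\Lambda(D)V=(D-4)(D-5)Df=\frac{6z}{144}(D-3)(D-4)\iint\beta'\Big(t+\frac{6z}{ab}\Big)a^2b^3e^{-a-b}\,da\,db .$$
Under the integral, $D$ acts on $\beta'$ as $-a\partial_a$ and also as $-b\partial_b$. After integration by parts, $D-3$ becomes multiplication by $-a$ and $D-4$ becomes multiplication by $-b$. The result is $6zf_t$, so $\cL V=0$.

Now let $V\in\cH_d$ solve $\cL V=0$. Since $\Lambda(D)$ maps $z^{d+1}\R[\log z]$ onto itself, we can choose $\phi$ in that space with $\Lambda(D)\phi=6zV(z,0)$. Then $\tilde V=\phi(z)+\int_0^tV(z,t')\,dt'$ lies in $\cH_{d+1}$ and solves $\cL\tilde V=0$, and $\tilde\beta'=\beta$. Differentiation maps $t^{d+5}\R[\log t]$ onto $t^{d+4}\R[\log t]$. It is injective unless $d=-5$. In that case its kernel is the constants, which are attained by multiples of $V=z^{-4}$. Induction on $d$ finishes the proof. \done

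The second linear problem is the linearization of \eqref{Qode}. For $p\ge0$, let $\cK_p$ consist of the $q\in C^\infty(\R)$ with two properties. At $+\infty$, $q$ has an expansion in powers $\eta^k$ with $k\le p+2$. At $-\infty$, $q$ is a polynomial of degree at most $p$, its \emph{polynomial part}, plus a function whose derivatives of all orders decay faster than any power. Note that $Q\in\cK_0$.

\begin{lemma}\label{inner}
If $p\ge1$ and $F\in\cK_{p-1}$, then $q'-2(Qq)'''=F$ has a solution in $\cK_p$. The homogeneous equation has the solutions $Q'$ and $2Q-\eta Q'$ in $\cK_0$. At $+\infty$ these equal $\eta/6+O(\eta^{-3})$ and $3+O(\eta^{-2})$.
\end{lemma}

\pf The homogeneous solutions come from translating and scaling $Q$, and their behavior follows from \eqref{Qinf}. Put $y=2Qq$ and $h=-\int_0^\eta F\in\cK_p$. It suffices to solve $y''-y/(2Q)=h$. The function $y_1=(Q^2)'$ is a positive solution of $y''=y/(2Q)$, so we take
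$$y(\eta)=y_1(\eta)\int_0^\eta y_1(\zeta)^{-2}\int_{-\infty}^\zeta y_1(\zeta')h(\zeta')\,d\zeta'\,d\zeta .$$
At $+\infty$ we have $y_1\sim\eta^3/36$, so $y$ has an expansion in powers at most $p+4$. At $-\infty$, $y_1$ is comparable to $e^{\eta/\sqrt2}$, so $y$ grows at most polynomially. Let $\pi$ be the polynomial for which $\pi''-\pi/2$ is the polynomial part of $h$. Then $(\partial_\eta^2-\frac12)(y-\pi)$ decays rapidly at $-\infty$. Hence so do $y-\pi$ and its derivatives. Therefore $q\in\cK_p$. \done

\subsection{Matching}
We look for two formal solutions of \eqref{Weq},
\begin{equation}\label{series}
\sum_{j\ge0}V_j(z,t)\qquad\text{and}\qquad\sum_{p\ge0}t^{4+p}Q_p(\eta,\ell).
\end{equation}
Here $V_0=z^2/12$, $V_j\in\cH_{j+2}$, $Q_0=Q$, and $Q_p$ is a polynomial in $\ell$ with coefficients in $\cK_p$. For $j,p\ge1$ the equations are
\begin{align}
\cL V_j&=\sum_{\substack{a+b=j\\a,b\ge1}}(V_aV_b)_{zzz}+\sum_{a+b=j-2}(V_aV_b)_z,\label{Vj}\\
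Q_p'-2(QQ_p)'''&=\sum_{\substack{a+b=p\\a,b\ge1}}(Q_aQ_b)'''+\sum_{a+b=p-4}(Q_aQ_b)'\label{Qp}\\
&\qquad-(p+3+\partial_\ell-2\eta\partial_\eta)Q_{p-1}.\notag
\end{align}
The right side of \eqref{Vj} lies in $\cH_{j+1}$, and that of \eqref{Qp} has coefficients in $\cK_{p-1}$. Define
$$Z_{j,p}=z^{2+p-j}t^{2j-p}=z^2\eta^{-j}\xi^p .$$

\begin{proposition}\label{match}
There are solutions of \eqref{Vj} and \eqref{Qp}, and polynomials $c_{j,p}(\log z,\log t)$ for $j,p\ge0$, such that
$$V_j\sim\sum_{p\ge0}c_{j,p}Z_{j,p}\ \text{ as }\xi\to0^+,\qquad t^{4+p}Q_p\sim\sum_{j\ge0}c_{j,p}Z_{j,p}\ \text{ as }\eta\to+\infty .$$
\end{proposition}

\pf For now, write $c_{j,p}$ for the coefficients in the expansion of $V_j$, and $\tilde c_{j,p}$ for those in the expansion of $t^{4+p}Q_p$. In the latter we use $\log\eta=\log z-2\log t$, and only $j\ge0$ occurs by the definition of $\cK_p$.

Take $V_1=0$. The equation for $V_2$ is $\cL V_2=z^3/36$. Since $\Lambda(D)$ maps $z^k\R[\log z]$ onto itself, we can solve successively for polynomials $p_1,\dots,p_4$ so that
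$$V_2=\tfrac32t^4+\sum_{k=1}^4z^kt^{4-k}p_k(\log z)$$
is a solution. By \eqref{Qinf}, $c_{j,0}=\tilde c_{j,0}$ for $j=0,1,2$.

We construct the other terms in the order $V_3,Q_1,V_4,Q_2,\dots$, as follows.
\begin{itemize}
\item Choose $V_j$ by Lemma \ref{outer}. The coefficient of $z^{-4}$ in $V_j$ is $c_{j,j-6}$. We take its free part to be zero if $j\le5$, and equal to that of $\tilde c_{j,j-6}$ if $j\ge6$.
\item Choose $Q_p$ by Lemma \ref{inner}, treating $\ell$ as a parameter. By adding multiples of $Q'$ and $2Q-\eta Q'$, with coefficients polynomial in $\ell$, make the free parts of $\tilde c_{p+1,p}$ and $\tilde c_{p+2,p}$ equal to those of $c_{p+1,p}$ and $c_{p+2,p}$.
\end{itemize}
Each step uses only terms which are already known.

We check that only $p\ge0$ occurs in $V_j$, that is, only powers $z^k$ with $k\ge2-j$. Let $j\ge3$. By induction, the right side of \eqref{Vj} contains only powers $k\ge1-j$. If the lowest term of $V_j$ had $k<2-j$, it would be annihilated by $\Lambda(D)$. Then $k=-4$, $j\le5$, and the coefficient would be independent of $\log z$. It would equal its free part, which is zero.

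Both $\sum c_{j,p}Z_{j,p}$ and $\sum\tilde c_{j,p}Z_{j,p}$ are formal solutions of \eqref{Weq}. We have
$$Z_{a,b}Z_{a',b'}=z^2Z_{a+a',b+b'},\qquad Z_{j,p}/t=Z_{j,p+1}/z,\qquad z^2Z_{j,p}=Z_{j+2,p+4}.$$
So for $(j,p)\ne(0,0)$, the coefficient of $Z_{j,p}/z$ in \eqref{Weq} expresses
$$\Lambda(2+p-j+\partial_{\log z})\,c_{j,p}$$
in terms of the $c_{a,b}$ with $a\le j$, $b\le p$ and $(a,b)\ne(j,p)$. The same formula holds for $\tilde c$. The roots of $\Lambda$ are simple. Hence this relation determines $c_{j,p}$ if $j-p\notin\{1,2,6\}$, and otherwise determines it once its free part is given. Those free parts agree by construction. Induction on $j+p$ gives $c_{j,p}=\tilde c_{j,p}$. \done

\subsection{The approximate solution}
Call a smooth function on a subset of $X\times(0,t_0)$ \emph{moderate} if each of its derivatives is $O(t^{-A})$ for some $A$. Call it \emph{negligible} if each derivative is $O(t^A)$ for every $A$. A countable family of moderate functions $f_n$ is \emph{asymptotic} if, for each $\alpha$ and $A$, we have $\partial^\alpha f_n=O(t^A)$ for all but finitely many $n$.

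An asymptotic family has a sum. This is a moderate $f$ such that, for each $\alpha$ and $A$, $\partial^\alpha(f-\sum_{n\le n_0}f_n)=O(t^A)$ for all large $n_0$. As in Borel's lemma, one takes $f=\sum\chi(t/t_n)f_n$, where $\chi$ is a cutoff and $t_n\to0$ rapidly. The sum is unique up to a negligible function, and it respects products, derivatives and regrouping. In particular, if an asymptotic series is a formal solution of \eqref{K22}, its sum $f$ has $N[f]$ negligible.

\begin{proposition}\label{approx}
There is a function $\varphi$ as in Theorem \ref{touch}, with $\varphi'(x)=O(|x|)$, such that the following holds for every $u_*$ as in that theorem. There are $t_0>0$ and a moderate $U$ on $X\times(0,t_0)$ such that $N[U]$ is negligible and, as $t\to0$:
\begin{enumerate}
\item[(a)] $\min_XU=t^4(1+o(1))$;
\item[(b)] $U(\cdot,t)$ is bounded in $C^2$, and $U(x,t)\to u_*(-x)$ for $x\neq0$;
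\item[(c)] $t^{-4}U(t-t^2\eta,t)\to Q(\eta)$ in $C^\infty_{loc}$;
\item[(d)] $|U_t+U_x|\le KU/t$ for a constant $K$.
\end{enumerate}
\end{proposition}

\pf We cover $X\times(0,t_0)$ by an inner, a middle and a far zone:
$$\Omega_I=\{|z|<2t^{3/2}\},\qquad\Omega_M=\{t^{3/2}<z<2t^{1/2}\},$$
and $\Omega_F$, the complement of $\{-t^{3/2}\le z\le t^{1/2}\}$. Note that $\partial_t+\partial_x$ is the $t$-derivative at fixed $z$.

\emph{The inner zone.} The definition of $\cK_p$ gives
$$|\partial_\eta^iQ_p|\le C|\ell|^C(1+|\eta|)^{p-i}Q(\eta),$$
and $t(1+|\eta|)\le3t^{1/2}$ on $\Omega_I$. So the second series in \eqref{series} is asymptotic there. Its sum $U_I$ satisfies
\begin{equation}\label{UI}
U_I=t^4Q(\eta)(1+o(1)),\qquad|t(\partial_t+\partial_x)U_I|\le Ct^4Q(\eta),\qquad|\partial_x^2U_I|\le C .
\end{equation}

\emph{The middle zone.} Treating $z\le t$ and $z\ge t$ separately, we find on $\Omega_M$ that
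$$|\partial_z^i(t\partial_t)^{i'}V_j|\le C|\ell|^Cz^{2-i}(z+t^2/z)^j,\qquad z+t^2/z\le3t^{1/2}.$$
So $\sum V_j$ is asymptotic there. Its sum $U_M$ satisfies
\begin{equation}\label{UM}
U_M=\tfrac1{12}z^2(1+o(1)),\qquad|t(\partial_t+\partial_x)U_M|\le Cz^2,\qquad|\partial_x^2U_M|\le C .
\end{equation}

\emph{The far zone.} Let $g$ be smooth and positive on $X\setminus\{0\}$, with expansions
\begin{equation}\label{gexp}
g\sim\sum_{j\ge0}V_j(-x,0)\ \text{ at }0^-,\qquad g\sim\sum_{d\ge4}x^d\,\Gamma_d(\log x)\ \text{ at }0^+ .
\end{equation}
Here $\Gamma_4=1$, and the other polynomials $\Gamma_d$ are chosen below. The formal Taylor series in $t$ of a solution with data $g$ is $\sum t^ng_n(x)$, where
\begin{equation}\label{gn}
g_0=g,\qquad(n+1)g_{n+1}=-(\partial_x+\partial_x^3)\sum_{a+b=n}g_ag_b .
\end{equation}
By induction, $g_n$ has an expansion starting with $|x|^{2-n}$ at $0^-$, and one starting with $x^{4+n}$ at $0^+$. Near $0$, the points of $\Omega_F$ have $x\le-\frac12t^{1/2}$ or $x\ge t$. So the series is asymptotic on $\Omega_F$. Its sum $U_F$ satisfies
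\begin{equation}\label{UF}
U_F=g(x)(1+o(1)),\qquad|\partial_tU_F|+|\partial_xU_F|\le Cg/t,\qquad|\partial_x^2U_F|\le C .
\end{equation}

We now show that these three functions differ by negligible functions on the overlaps.

On $\Omega_I\cap\Omega_M$, $Z_{j,p}$ is comparable to $t^{3+(j+p)/2}$. By Proposition \ref{match}, $U_I$ and $U_M$ are both sums of the asymptotic family $c_{j,p}Z_{j,p}$.

On $\Omega_M\cap\Omega_F$, both $|x|$ and $t/|x|$ are comparable to $t^{1/2}$. Each $V_j(t-x,t)$ is smooth up to $t=0$ for $x<0$, so we may expand it in $t$. This shows that $U_M$ is the sum of an asymptotic family
$$t^n|x|^{j+2-n}\gamma_{j,n}(\log|x|),\qquad j,n\ge0,$$
with polynomials $\gamma_{j,n}$. The family is a formal solution, so the formal series $\sum_j|x|^{j+2-n}\gamma_{j,n}$ satisfy the recursion \eqref{gn}. For $n=0$ this series is the expansion of $g$ at $0^-$. Hence for each $n$ it is the expansion of $g_n$, and $U_F$ is a sum of the same family.

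On $\Omega_I\cap\Omega_F$ we have $\eta<-t^{-1/2}$, and $|\xi|$ is comparable to $t^{1/2}$. Replacing each $Q_p$ by its polynomial part therefore changes $U_I$ by a negligible function. Since $t^{4+p}\eta^k=t^{4+p-k}\xi^k$ and $k\le p$, the result is a formal solution
\begin{equation}\label{Pi}
\sum_{d\ge4}t^d\,\Pi_d(\xi,\ell).
\end{equation}
Here $\Pi_d$ is a formal power series in $\xi$ with coefficients polynomial in $\ell$, and $\Pi_4(0,\ell)=1$. For any series of the form \eqref{Pi}, equation \eqref{Weq} reads
$$(1-\xi)\partial_\xi\Pi_d+(d+\partial_\ell)\Pi_d=\sum_{a+b=d}\partial_\xi(\Pi_a\Pi_b)+\sum_{a+b=d+2}\partial_\xi^3(\Pi_a\Pi_b).$$
The right side involves only indices $a,b\le d-2$. So a formal solution of this form is determined by the polynomials $\Pi_d(0,\ell)$.

Now insert the expansions of the $g_n$ at $0^+$ into $\sum t^ng_n$, put $x=t(1-\xi)$, and expand in $\xi$. This gives another formal solution of the form \eqref{Pi}. At $\xi=0$, its coefficient of $t^d$ is $\Gamma_d(\ell)$ plus a polynomial determined by the $\Gamma_{d'}$ with $d'<d$. Choose the $\Gamma_d$ successively so that this coefficient equals $\Pi_d(0,\ell)$; this gives $\Gamma_4=1$, as required. The two formal solutions then coincide, and $U_I-U_F$ is negligible on the overlap.

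The series in \eqref{gexp} are now fixed, and they do not depend on $M$. By Borel's lemma, choose $\varphi$ so that $\varphi(-x)$ has these expansions, and take $g(x)=u_*(-x)$. Glue $U_I$, $U_M$ and $U_F$ with a partition of unity made from cutoffs in $z/t^{3/2}$ and $z/t^{1/2}$. These cutoffs are moderate. So in each zone, the resulting $U$ differs from the sum defined there by a negligible function. Thus $U$ is moderate and $N[U]$ is negligible.

Properties (b) and (d) follow from \eqref{UI}, \eqref{UM} and \eqref{UF}, and (c) follows from the inner series. The same three estimates give $U\ge t^4(1+o(1))$ everywhere, and equality holds at $z=-t^{3/2}$. This is (a). \done

\subsection{Passage to an exact solution}

\begin{proposition}\label{exact}
Let $U$ be moderate on $X\times(0,t_0)$, with $N[U]$ negligible,
$$ct^4\le U\le C,\qquad|U_t+U_x|\le KU/t$$
for some $c>0$. Then there are $t_1>0$ and a smooth positive solution $u$ of \eqref{K22} on $X\times(0,t_1]$ such that $u-U$ is negligible.
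\end{proposition}

\pf Subtract from $U$ the negligible function $M^{-1}\int_0^t\!\int_X N[U]$. This preserves the hypotheses, for smaller $t_0$, and lets us assume that $R=N[U]$ has mean zero.

Take $s_n\to0^+$. Let $u$ be the solution from Lemma \ref{local} which equals $U$ at time $s_n$. Then $v=u-U$ solves \eqref{veq} and has mean zero. We work on an interval starting at $s_n$ on which
\begin{equation}\label{boot}
\|v\|_5\le t^{A_0}.
\end{equation}
Since $U$ and $1/U$ are moderate, we can fix $A_0$ and shrink $t_0$ so that \eqref{boot} implies
\begin{equation}\label{boot2}
|v|\le U/2,\qquad|f_k[u]-f_k[U]|+|v/U|\,|f_k[U]|\le C_k\quad\text{for all }k.
\end{equation}
The same $A_0$ works for all $k$, because only the constants in \eqref{fk} depend on $k$. Below, $O(t^\infty)$ denotes a quantity bounded by $C_At^A$ for every $A$. No constant depends on $n$.

\emph{The $L^2$ estimate.} Let $\partial_x^{-1}$ be the antiderivative with mean zero. Put $\theta=\partial_x^{-1}v$, $\Phi=2Uv+v^2$ and
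$$E=\int\Big(Uv^2+\frac{v^3}3+\frac{\theta^2}2\Big).$$
By \eqref{boot2}, $E$ is comparable to $\int(Uv^2+\theta^2)$, and $|\Phi|\le3U|v|$. Multiplying \eqref{veq} by $\Phi$ gives
$$\frac d{dt}\int\Big(Uv^2+\frac{v^3}3\Big)=\int U_tv^2-\int\Phi R .$$
Also $-\int\theta\Phi_{xx}=-\int v_x\Phi=\int U_xv^2$. Therefore
$$E'=\int(U_t+U_x)v^2-\int\theta\Phi-\int\Phi R-\int\theta\,\partial_x^{-1}R\le\frac CtE+O(t^\infty).$$
Since $E(s_n)=0$, Gronwall's inequality gives $E(t)\le C_A\int_{s_n}^t(t/s)^Cs^A\,ds$ for every $A$. Using $U\ge ct^4$, we conclude that
\begin{equation}\label{L2}
\|v\|_0=O(t^\infty).
\end{equation}

\emph{Higher derivatives.} Fix $k\ge5$ and let $e_k=\int u^{\sigma_k}(\partial_x^kv)^2$. The coefficient $f_k$ in \eqref{id} can be much larger than $1/t$. We will see that its weighted mean is not, and we remove the rest with a correction. Let
$$Y=\int U^{-1/3},\qquad I=\int U^{-7/3}U_x^3,\qquad\lambda_k=\frac1Y\int U^{-1/3}f_k[U].$$
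Integration by parts gives
$$\int U^{-4/3}U_xU_{xx}=\tfrac23I,\qquad\int U^{-1/3}U_{xxx}=\tfrac29I .$$
So $\lambda_k$ is a constant multiple of $I/Y$. The same formulas and $N[U]=R$ give
$$\int U^{-4/3}(U_t+U_x)=-\tfrac{40}9I+\int U^{-4/3}R .$$
The left side is at most $KY/t$ in absolute value, and $Y$ is bounded below. Hence $|\lambda_k|\le C/t$.

Define $B$ by $6U^{1/3}B_x=f_k[U]-\lambda_k$ and $B(0,t)=0$. It is periodic by the choice of $\lambda_k$, and it is moderate. Set
$$\mathcal E=e_k+\int Bu^{\sigma_{k-1}}(\partial_x^{k-1}v)^2 .$$
Apply Lemma \ref{ident} to both terms, and note that $\sigma_{k-1}+1=\sigma_k+\frac13$. For some $A$ we obtain
$$\mathcal E'\le\int\big(f_k[u]-6u^{1/3}B_x\big)u^{\sigma_k}(\partial_x^kv)^2+Ct^{-A}\big(\|v\|_{k-1}+\|R\|_k\big)\|v\|_k .$$
By \eqref{boot2} and the definition of $B$, we have $|f_k[u]-6u^{1/3}B_x|\le C/t$. Next,
$$\|v\|_k^2\le Ct^{-4\sigma_k}e_k,\qquad\|v\|_{k-1}\le\|v\|_k^{1-1/k}\|v\|_0^{1/k}.$$
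By Young's inequality and \eqref{L2}, the last term in the bound for $\mathcal E'$ is at most $\frac12e_k+O(t^\infty)$. The same is true of $|\mathcal E-e_k|$. Thus
$$e_k\le2\mathcal E+O(t^\infty),\qquad\mathcal E'\le\frac Ct\mathcal E+O(t^\infty),\qquad\mathcal E(s_n)=0 .$$
As before, it follows that
\begin{equation}\label{Hk}
\|v\|_k=O(t^\infty).
\end{equation}

With $k=5$, this improves \eqref{boot} to $\|v\|_5\le\frac12t^{A_0}$ for $t\le t_1$, where $t_1$ is independent of $n$. By continuity and Lemma \ref{local}, $u$ exists on $[s_n,t_1]$ for all large $n$, and \eqref{Hk} holds there for every $k$. The equation gives the same bounds for time derivatives of $v$. By the Arzel\`a--Ascoli theorem, a subsequence converges with all derivatives on compact subsets of $X\times(0,t_1]$. The limit is the required solution. \done

\pf (Theorem \ref{touch}) Apply Proposition \ref{exact} to the $U$ of Proposition \ref{approx}. The resulting $u$ inherits (a), (b) and (c). The $C^2$ bound upgrades the convergence in (b) to convergence in $C^1$. Take $T=t_1$; the desired solution is $u(-x,T-t)$. The last assertion follows from (3), since $Q'''\not\equiv0$. \done

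\pf (Corollary \ref{near}) We may assume $f(0)=0$, and then $f'(0)=0$. Choose smooth positive $f_\delta$ with $\|f_\delta-f\|_{C^1}\le\delta^2$. Let $0\le\chi\le1$ be a cutoff equal to $1$ near $0$, and set
$$u_*=\chi(x/\delta)\varphi+(1-\chi(x/\delta))f_\delta .$$
For $|x|\le C\delta$, the functions $f$ and $\varphi$ are $o(\delta)$ and their derivatives are $o(1)$. So $u_*\to f$ in $C^1$ as $\delta\to0$. Apply Theorem \ref{touch}, and let $u_0$ be the solution at a time close enough to touchdown. \done

\section{Blow-up for an open set of data}

The solutions above were built from their final state. We now give a condition on the initial data. Write $\av f=M^{-1}\int_Xf$. The mean $\mu=\av u$ is conserved by \eqref{Kmn}. So is $\av{u^{n+1}}$, as one sees by multiplying by $u^n$.

\begin{theorem}\label{blow}
Let $u_0\in H^4(X)$ be positive, and set $h=(\av{u_0^3}/\mu^3)^{1/2}$. If
\begin{equation}\label{crit}
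h>\frac{5+\sqrt{1+M^2}}4,
\end{equation}
then the solution of \eqref{K22} has a finite lifespan $T^*$, with
$$T^*\le\frac{M^3}{16\,\mu\,q(h)},\qquad q(h)=4h^3-10h^2+\Big(6-\frac{M^2}4\Big)h ,$$
and $\limsup_{t\to T^*}\|u(\cdot,t)\|_{H^4}=\infty$.
\end{theorem}

\begin{theorem}\label{blowmn}
Let $n>1$ and $1\le m<n+2$. There are $C$ and $H_0$, depending only on $m,n,M,\mu$, with the following property. If $u\in C([0,T];H^4)$ is a positive solution of \eqref{Kmn} with mean $\mu$, and $H=\av{u_0^{n+1}}\ge H_0$, then $T\le CH^{-(n+1)/n}$.
\end{theorem}

\begin{remark}
Condition \eqref{crit} is open, and it holds for very simple data. For $u_0=1+0.99\cos8x$ and $M=\pi/4$ we have $h>1.571$, while the right side of \eqref{crit} is less than $1.568$. Also, adding a tall, narrow bump to a given smooth positive function makes $h$ as large as we like, at an arbitrarily small cost in $L^p$ for $1\le p<3$. So data with arbitrarily short lifespan are dense among positive functions in these spaces.
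\end{remark}

Both theorems rest on one identity. Let $s$ be the periodic function with $s(x)=\frac12-\frac xM$ for $0<x<M$, and set
$$\theta(x,t)=\int_Xs(x-y)u(y,t)\,dy,\qquad P=\av{\theta^2},\qquad J=\av{\theta^3}.$$
Then $\theta_x=u-\mu$ and $\av\theta=0$. We have $|s|\le\frac12$, $\av{s^2}=\frac1{12}$ and $\av{|s|^3}=\frac1{32}$. If $u\ge0$, Minkowski's inequality therefore gives
\begin{equation}\label{bounds}
|\theta|\le\frac{\mu M}2,\qquad P\le\frac{\mu^2M^2}{12},\qquad|J|\le\frac{\mu^3M^3}{32}.
\end{equation}

\begin{lemma}\label{virial}
For positive solutions of \eqref{Kmn} in $C([0,T];H^4)$,
\begin{equation}\label{J}
J'=-6\Big\langle u^n(u-\mu)\Big(\frac n{n+1}u-\mu\Big)\Big\rangle-3\av{(\theta^2-P)u^m}.
\end{equation}
If $m=n=2$, positivity is not needed.
\end{lemma}

\pf We have $\theta_t=-(u^n)_{xx}-u^m+\av{u^m}$. The last two terms give the last term of \eqref{J}. The first contributes
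$$-3\av{\theta^2(u^n)_{xx}}=6\av{\theta(u-\mu)(u^n)_x}=6\Big\langle\theta\Big(\frac n{n+1}u^{n+1}-\mu u^n\Big)_x\Big\rangle .$$
One more integration by parts gives the result. \done

\pf (Theorem \ref{blow}) By the symmetry $u\to c\,u(x,ct)$ we may take $\mu=1$. Put $\beta=6-M^2/4$. By \eqref{J} and \eqref{bounds},
$$J'\le-\av{4u^4-10u^3+\beta u^2}=-\av{u\,q(u)}.$$
We use the algebraic identity
$$q(u)=q(h)+\frac{q'(h)}{2h}(u^2-h^2)+(u-h)^2\Big(4u+2h-\frac\beta{2h}\Big).$$
Since $h>3/2$ and $\beta\le6$, the last term is nonnegative. Conservation of $\av u$ and $\av{u^3}$ gives $\av{u(u^2-h^2)}=0$. Hence $J'\le-q(h)$, and \eqref{crit} implies $q(h)>0$. By \eqref{bounds}, $J$ can decrease by at most $M^3/16$. This bounds $T^*$.

At a spatial minimum of $u$ we have $u_t=-2uu_{xxx}$. If $\|u\|_{H^4}$ stayed bounded, then $\min u$ would stay bounded below by Gronwall's inequality. The local theory of \cite{AW} would then continue the solution past $T^*$. \done

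\pf (Theorem \ref{blowmn}) Since $m<n+2$, Young's inequality, \eqref{J} and \eqref{bounds} give
\begin{equation}\label{Jc}
J'\le-c\av{u^{n+2}}+C
\end{equation}
with $c>0$. By H\"older's inequality, $\av{u^{n+2}}\ge\mu^{-1/n}H^{(n+1)/n}$. For large $H$ this yields $J'\le-c'H^{(n+1)/n}$ with $c'>0$, while $J$ is bounded. \done

\section{Nonexistence of global weak solutions}

Compactons are not classical solutions, so one might hope that \eqref{K22} is globally solvable in a class which contains them. We say that $u$ is a \emph{regular weak solution} on $[0,T]$ if it solves the initial value problem for \eqref{K22} in the sense of distributions, belongs to $L^\infty(0,T;L^1)\cap L^4(X\times(0,T))$, and satisfies
\begin{equation}\label{ons}
\int_0^T\!\!\int_X|u(x+y,t)-u(x,t)|^3\,dx\,dt=o(|y|)\qquad\text{as }y\to0 .
\end{equation}
This is a condition of Onsager type. It holds for compactons. It also holds whenever $|u|u\in L^2(0,T;H^1)$, because $|a-b|^2\le2\big||a|a-|b|b\big|$. We do not assume that $\av{u^3}$ is conserved.

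\begin{theorem}\label{weak}
\begin{enumerate}
\item Let $M\le1$. Suppose that $u_0\in L^1(X)$ is not identically zero and that $P_0=P(0)\ge3\mu^2M^2/(4\pi^2)$. Then every regular weak solution on $[0,T]$ with data $u_0$, whatever its sign, has
$$T\le\frac{M^4}{50\sqrt{P_0}} .$$
\item Let $M$ and $T>0$ be arbitrary. There is $\varepsilon>0$ with the following property. If $u_0\ge0$, $\int u_0=1$ and $\int\operatorname{dist}(x,0)\,u_0\le\varepsilon$, then there is no nonnegative regular weak solution on $[0,T]$ with data $u_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Both parts apply to the positive analytic data
$$u_0=M^{-1}\sum_{j\in{\bf Z}}r^{|j|}e^{2\pi ijx/M}$$
when $r<1$ is close to $1$. For (1), the hypothesis is $2\sum_{j\ge1}r^{2j}/j^2\ge3$, and the left side tends to $\pi^2/3$.

Part (1) also applies to all nonzero data with mean zero, and it becomes false if $o(|y|)$ is replaced by $O(|y|)$ in \eqref{ons}. Indeed, a square wave with values $\pm1$ is a stationary weak solution.
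\end{remark}

For $M\le1$ we will use the nonlocal momentum of \cite{RZ}, in the form
$$\tilde P=\sum_{\kappa\ne0}\frac{|\hat u(\kappa)|^2}{\kappa^2-1},\qquad\hat u(\kappa)=\av{ue^{-i\kappa x}},\qquad\kappa\in\tfrac{2\pi}M{\bf Z}.$$

\begin{lemma}\label{weakid}
For a regular weak solution, $J$ and $P$ are absolutely continuous, \eqref{J} holds with $m=n=2$, and $P'=-2\av{\theta u^2}$. If $M\le1$, then $\tilde P$ is constant.
\end{lemma}

\pf After modification on a null set of times, $u$ is weakly continuous in $t$ as a measure. So $\theta$ is bounded in $BV$, and it is continuous in $t$ with values in every $L^p$, $p<\infty$.

Mollify in $x$ at scale $\delta$, and set $r=(u^2)^\delta-(u^\delta)^2$. Then $N[u^\delta]=-r_x-r_{xxx}$, and $r\to0$ in $L^2(X\times(0,T))$. Let $\omega$ be the supremum over $|y|\le\delta$ of the space-time $L^3$ norm of $u(\cdot+y)-u$. The commutator estimate of \cite{CET} gives $\|r\|_{L^{3/2}}\le C\omega^2$ and $\|u^\delta_x\|_{L^3}\le C\omega/\delta$. By \eqref{ons}, $ru^\delta_x\to0$ in $L^1$.

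For smooth solutions the formulas for $P'$ and $\tilde P'$ follow from $\av{u_xu^2}=0$. For $u^\delta$, the same calculations and that of Lemma \ref{virial} produce errors. Up to constant factors, the errors in $J'$ are
$$\av{((u^\delta-\mu)^2+\theta^\delta u^\delta_x)\,r}\qquad\text{and}\qquad\av{(\theta^\delta)^2(r-\av r)}.$$
Those in $P'$ are $\av{u^\delta_xr}$ and $\av{\theta^\delta r}$, and that in $\tilde P'$ is $\av{u^\delta_xr}$. All tend to zero in $L^1(0,T)$. The remaining terms converge because $u\in L^4$ and $\theta\in L^\infty$. \done

\pf (Theorem \ref{weak}) For (1), let $w=u-\mu$, $D=\av{w^4}$ and $\kappa_0=2\pi/M$. Then $\kappa_0^2>39$ and $\kappa_0^2-1>38/M^2$. We have $P\le\tilde P$ at all times, so $\tilde P\ge P_0>0$. Moreover
$$D^{1/2}\ge\av{w^2}\ge(\kappa_0^2-1)\tilde P\ge\tfrac{38}{39}\kappa_0^2P_0\ge(1.7\mu)^2,\qquad P\le D^{1/2}/39 .$$
Writing \eqref{J} in terms of $w$ and using $\av w=0$, we get
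\begin{align*}
J'&=-4D-6\mu\av{w^3}-3\av{\theta^2u^2}+3P(\mu^2+\av{w^2})\\
&\le\Big(-4+\frac6{1.7}+\frac3{39}\big(1+1.7^{-2}\big)\Big)D\le-\frac D3 .
\end{align*}
Also $|J|\le\|\theta\|_{L^\infty}P\le\frac M2D^{1/4}\tilde P$. Put $D_0=(\kappa_0^2-1)^2\tilde P^2$ and $J_*=\frac M2D_0^{1/4}\tilde P$. Then
$$J'\le-\tfrac13D_0\max\{1,(J/J_*)^4\}.$$
Separating variables gives
$$T\le\frac{8J_*}{D_0}=\frac{4M}{(\kappa_0^2-1)^{3/2}\tilde P^{1/2}}\le\frac{M^4}{50\sqrt{P_0}} .$$

For (2) we may take $T\le1$. Constants below depend only on $M$. Since $u\ge0$, \eqref{bounds} and \eqref{Jc} hold, so
\begin{equation}\label{L4}
\int_0^T\av{u^4}\,dt\le C .
\end{equation}
Let $S=\frac1{12}-P$ and $a(x,y)=\operatorname{dist}(x,y)/M\le\frac12$. Computing the autocorrelation of $s$, we find
$$S=\frac12\iint a(1-a)\,u(x)u(y)\,dx\,dy .$$
Thus $S(0)\le\varepsilon/M$. Since $|S'|\le\av{u^2}$, \eqref{L4} gives $S(t)\le C(\varepsilon+t^{1/2})$.

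On the other hand, for almost every $t$ there is a $y$ with $\int\operatorname{dist}(x,y)u(x)\,dx\le4MS$. Half of the mass then lies within distance $8MS$ of $y$, and H\"older's inequality gives $\av{u^4}\ge cS^{-3}$. So \eqref{L4} implies
$$\int_0^T(\varepsilon+t^{1/2})^{-3}\,dt\le C,$$
which is false for small $\varepsilon$. \done

\section{Remarks on the nature of the singularities}

The two constructions give different information. Theorem \ref{touch} describes the singularity completely, but we have not shown that its solutions are stable. Theorem \ref{blow} gives blow-up which is stable under perturbation of the data, but it does not say what the singularity looks like. In particular, we have not shown that those solutions touch down at their first singular time. Finally, Theorem \ref{weak} leaves open whether, on long intervals, a positive solution which blows up may have a global continuation that changes sign.

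\end{document}
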